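# Spectra of nonnegative matrices: Guo's 1997 perturbation theorem holds for symmetric matrices and for complex eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\lambda_1,\dots,\lambda_n)$ be the spectrum of a nonnegative matrix with Perron root $\lambda_1$. In 1997, Guo proved that, for real $\lambda_2$ and $t\ge0$, the lists $(\lambda_1+t,\lambda_2\pm t,\lambda_3,\dots,\lambda_n)$ are again such spectra, and asked whether the same is true within the class of symmetric nonnegative matrices. We show that it is, for every $n$. We also solve the corresponding problem for nonreal eigenvalues. The increase of the Perron root needed to move a conjugate pair in a given direction is exactly twice the support function of a polygon whose vertices are roots of unity. In particular, the optimal constant in the problem of Guo and Guo is $2$ for all $n\ge4$, whereas the best known general bound was $9/4$. The proofs test a supporting hyperplane of the set of spectra, to first and second order, against the addition of arcs. A second-order perturbation of the directed $4$-cycle also shows that the conjectures of Johnson and Monov on the derivative of the characteristic polynomial fail for every $n\ge7$.

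## 1. Introduction

The nonnegative inverse eigenvalue problem asks which lists $(\lambda_1,\dots,\lambda_n)$ are *realizable*, that is, are spectra of entrywise nonnegative $n\times n$ matrices. Its symmetric version asks which lists are *symmetrically realizable*. Both problems are difficult already in small orders; see the survey [13] and the recent papers [12, 21]. Much of the theory therefore rests on operations that turn one realizable list into another.

One of the most used operations is due to Guo [9]. If a realizable list has Perron root $\lambda_1$ and $\lambda_2$ is real, then
$$
(\lambda_1+t,\ \lambda_2\pm t,\ \lambda_3,\dots,\lambda_n) \tag{1}
$$
is realizable for all $t\ge0$. Guo's construction destroys symmetry, and he asked whether (1) preserves symmetric realizability. Fiedler [7] had shown that the Perron root alone can be increased. Rojo and Soto [20] gave an affirmative answer for circulant and left circulant matrices. By the work of Ellard and Šmigoc [6], the answer is also affirmative for the lists realized by Soules matrices. To our knowledge, the general question has remained open.

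We answer it in Section 3. More generally, symmetric realizability is preserved under $\lambda_j\mapsto\lambda_j+d_j$ whenever the $d_j$ are real and
$$
d_1\ge|d_2|+\dots+|d_n|. \tag{2}
$$

For nonreal eigenvalues, the right form of Guo's theorem was unknown even without symmetry. Laffey [17] proved that a conjugate pair can be moved to the left by $t$ if the Perron root is increased by $2t$. Guo and Guo [8] moved the pair to the right at the cost $4t$ and asked for the smallest constant that can replace $4$. Wang, Li and Poon [22] obtained the constants $1$, $2$ and $\sqrt5$ for $n=3,4,5$, and $9/4$ for $n\ge6$. They also report that Cronin and Laffey settled the orders $3$ and $4$, proved the lower bound $2$ for larger orders, and obtained every constant above $2$ for sufficiently small $t$.

In Section 4 we show that (2) suffices for complex perturbations that respect conjugation. Hence the optimal constant is $2$ for all $n\ge4$. For a single pair, we determine the exact cost of every displacement in every order.

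The method resembles Chebotarev's disproof of a polygon conjecture for Laplacian spectra [3]. There, a supporting line at an eigenvalue of a circulant is tested by changing arc weights. The first-order effect is governed by sign conditions, and along the directions where it vanishes, the second-order term can cross the line. We apply two similar tests to the whole spectrum, at an arbitrary point of contact. The first test produces a nonnegative matrix whose spectrum is the inward normal. The second compares different irreducible components. Together they show that a direction satisfying (2) never points outward to first order. Since this holds at every point of contact, the second-order escapes cannot accumulate.

Two ingredients have earlier sources. A nonnegative matrix commuting with an extremal realization appears in Laffey's work [16]. The passage from normals to invariance is the principle of Bony [1] and Brezis [2].

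In Section 5 we consider an operation for which the second-order term does point outward. Johnson conjectured that the critical points of the characteristic polynomial of a nonnegative matrix form a realizable list. Monov [18] conjectured, more weakly, that their power sums are nonnegative. Cronin and Laffey [4] proved Johnson's conjecture for $n\le4$, and for $n\le6$ when the trace is zero; other classes are treated in [11]. We disprove both conjectures for every $n\ge7$. The orders $5$ and $6$ remain undecided.

## 2. Realizable lists and an invariance lemma

Throughout, $\mathbf 1$ is the all-ones vector, $J=\mathbf 1\mathbf 1^{\mathsf T}$, and $e_1,\dots,e_n$ is the standard basis. We repeatedly use the following part of the Perron–Frobenius theorem: *if a nonnegative matrix has a positive eigenvector, then the corresponding eigenvalue is its spectral radius.*

To record which entries of a list are conjugate, fix an involution $j\mapsto j^*$ of $\{1,\dots,n\}$ with $1^*=1$, and put
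$$
E=\{x\in\mathbb C^n:\ x_{j^*}=\bar x_j\text{ for all }j\},\qquad \langle x,y\rangle=\sum_j x_j\bar y_j .
$$
This form is real on $E$ and makes $E$ a Euclidean space. Let $\mathcal R$ be the set of realizable $x\in E$ with $x_1=\max_j|x_j|$.

Let $\mathcal S\subset\mathbb R^n$ be the set of symmetrically realizable lists, written in any order. It is closed, because the Frobenius norm of a symmetric matrix equals the Euclidean norm of its spectrum.

The following facts about $\mathcal R$ are standard; we include their proofs.

**Lemma 1.**

(i) *Every $x\in\mathcal R$ is the spectrum of a nonnegative matrix with all row sums equal to $x_1$. The set $\mathcal R$ is closed.*

(ii) *If $x\in\mathcal R$ and $\varepsilon>0$, then $x+\varepsilon e_1$ is an interior point of $\mathcal R$ in $E$.*

*Proof.* (i) Let $A\ge0$ realize $x$. For $\eta>0$, conjugate $A+\eta J$ by the diagonal matrix formed from its Perron vector. The result is a positive matrix whose row sums all equal its spectral radius. These matrices stay bounded as $\eta\to0$, and any limit point is as required. Such realizations have entries in $[0,x_1]$, so $\mathcal R$ is closed by compactness.

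(ii) Take $A\ge0$ as in (i). The matrix $B=A+\frac\varepsilon nJ$ is positive. It has spectrum $x+\varepsilon e_1$, since $J$ acts as zero on $\mathbb R^n/\mathbb R\mathbf 1$. Let $p$ be its characteristic polynomial, and let $C(p)$ be the companion matrix of $p$.

In the real Jordan form of $B$, join the blocks belonging to the same eigenvalue, or to the same conjugate pair, by inserting $\eta$, respectively $\eta I_2$, above the diagonal. This shows that $B$ is a limit of real matrices similar to $C(p)$. Hence $TC(p)T^{-1}$ is positive for some real invertible $T$.

If $y\in E$ is close to $x+\varepsilon e_1$, then $q(z)=\prod_j(z-y_j)$ is real and close to $p$. Therefore $TC(q)T^{-1}$ is positive. Moreover, $y_1>|y_j|$ for $j\ge2$, so $y\in\mathcal R$. ∎

The next lemma is a simple case of the invariance principle of [1, 2].

**Lemma 2.** *Let $\mathcal C$ be a closed subset of a Euclidean space, let $x\in\mathcal C$, and put $y(t)=x+td$. Suppose that there is $\eta>0$ with the following property: whenever $0\le t\le1$ and $\operatorname{dist}(y(t),\mathcal C)<\eta$, some point $z\in\mathcal C$ nearest to $y(t)$ satisfies*
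$$
\langle z-y(t),\,d\rangle\ge0 .
$$
*Then $x+d\in\mathcal C$.*

*Proof.* Put $\varphi(t)=\operatorname{dist}(y(t),\mathcal C)^2$. If $\varphi(t)<\eta^2$ and $h>0$, then
$$
\varphi(t+h)\le\|z-y(t)-hd\|^2\le\varphi(t)+h^2\|d\|^2 .
$$
Take an integer $N>\|d\|^2/\eta^2$ and $h=1/N$. By induction, $\varphi(k/N)\le k\|d\|^2/N^2<\eta^2$ for $k=0,\dots,N$. Thus $\varphi(1)\le\|d\|^2/N$ for all large $N$, and so $\varphi(1)=0$. ∎

## 3. Symmetric matrices: an affirmative answer for all $n$

We first show that the inward normals of $\mathcal S$ are dominated by their Perron coordinate.

**Proposition 3 (inward normals).** *Let $y\in\mathbb R^n$ and $y_1=\max_jy_j$. There is a point $z\in\mathcal S$ nearest to $y$ such that $f=z-y$ satisfies $f_1\ge|f_j|$ for all $j$.*

*Proof.* Let $z$ be a nearest point. Exchanging $z_1$ with a largest entry of $z$ keeps $z$ in $\mathcal S$ and does not increase $\|z-y\|$. So we may assume that $z_1=\max_jz_j$.

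Let $A$ be a symmetric nonnegative matrix with spectrum $z$. After a permutation of the coordinates, $A$ is a direct sum of irreducible blocks, blocks of order one being allowed. Choose an orthonormal basis $u_1,\dots,u_n$ with $Au_j=z_ju_j$ such that:

- each $u_j$ is supported in one block;
- the Perron vector of each block, positive on that block, belongs to the basis;
- $u_1$ is one of these Perron vectors.

The last requirement can be met because $z_1$ is the largest eigenvalue of some block. Put
$$
M=\sum_jy_ju_ju_j^{\mathsf T},\qquad W=A-M=\sum_jf_ju_ju_j^{\mathsf T}.
$$

*First order.* Let $N$ be symmetric and nonnegative, and let $s\ge0$. The spectrum of $A+sN$, in any order, lies in $\mathcal S$, and the spectrum of $M$ is $y$. By the Hoffman–Wielandt inequality [10],
$$
\|W+sN\|_F=\|(A+sN)-M\|_F\ge\operatorname{dist}(y,\mathcal S)=\|f\|=\|W\|_F .
$$
Hence $\operatorname{tr}(WN)\ge0$. Taking $N=e_ke_l^{\mathsf T}+e_le_k^{\mathsf T}$ shows that $W$ is entrywise nonnegative.

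The matrix $W$ has the same block decomposition as $A$. If $u_p$ is the Perron vector of a block of $A$, then it is a positive eigenvector of the corresponding block of $W$. Therefore
$$
|f_j|\le f_p\quad\text{whenever $u_j$ is supported in the block of $u_p$.} \tag{3}
$$

*Second order.* Let $u_p$ be the Perron vector of a block other than that of $u_1$. Following Fiedler [7], join the two blocks by the nonnegative matrix
$$
N=u_1u_p^{\mathsf T}+u_pu_1^{\mathsf T}.
$$
Here $\operatorname{tr}(WN)=0$, so the first test gives no information. However, $A+sN$ acts on the span of $u_1$ and $u_p$ by the matrix $\left(\begin{smallmatrix}z_1&s\\ s&z_p\end{smallmatrix}\right)$, and it agrees with $A$ on the orthogonal complement. Its spectrum is therefore
$$
z+\sigma(e_1-e_p),\qquad \sigma=\sqrt{a^2+s^2}-a,\qquad a=\tfrac12(z_1-z_p)\ge0 .
$$
As $s$ runs over $[0,\infty)$, so does $\sigma$. By the choice of $z$, we have $\|f+\sigma(e_1-e_p)\|\ge\|f\|$ for all $\sigma\ge0$. Hence $f_1\ge f_p$. Together with (3), this proves the proposition. ∎

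**Theorem 4.** *Let $(\lambda_1,\dots,\lambda_n)$ be symmetrically realizable with Perron root $\lambda_1$, and let $d\in\mathbb R^n$ satisfy (2). Then $(\lambda_1+d_1,\dots,\lambda_n+d_n)$ is symmetrically realizable. In particular, so are the lists (1) for all $t\ge0$.*

*Proof.* Put $y(t)=\lambda+td$. By (2), the first entry of $y(t)$ is a largest one for every $t\ge0$. For the nearest point $z$ given by Proposition 3 and $f=z-y(t)$, we have
$$
\langle f,d\rangle\ge f_1\Bigl(d_1-\sum_{j\ge2}|d_j|\Bigr)\ge0 .
$$
Lemma 2 gives $\lambda+d\in\mathcal S$. ∎

**Remark 1.** The realization of $\lambda+d$ may need a different Perron vector. Indeed, $(1,1,-1)$ is realized by a symmetric permutation matrix, but for $t>0$ the list $(1+t,1,-1-t)$ has no symmetric nonnegative realization with constant row sums. Such a matrix would be irreducible, since its Perron root is simple. It would be bipartite, since $-1-t$ is an eigenvalue. Constant row sums would then force the two parts to have equal size, which is impossible for $n=3$.

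## 4. Complex eigenvalues and the dual cone

Call $x\in E$ *separated* if its entries are distinct and $x_1>|x_j|$ for all $j\ge2$. The separated lists form an open subset of $E$.

**Proposition 5 (inward normals are realizable).** *Let $z\in\mathcal R$ be a point nearest to $y\in E$. If $z$ is separated, then $z-y\in\mathcal R$.*

*Proof.* By Lemma 1(i), $z$ is the spectrum of a matrix $A\ge0$ with $A\mathbf 1=z_1\mathbf 1$. Let $P_j$ be the spectral projection of $A$ at the simple eigenvalue $z_j$. Put
$$
f=z-y,\qquad W=\sum_j\bar f_jP_j .
$$
Since $P_{j^*}=\bar P_j$, the matrix $W$ is real.

Let $N\ge0$. For small $s$, the matrix $A+sN$ has simple eigenvalues $z_j(s)$, analytic in $s$, with $z_j(0)=z_j$ and $z_j'(0)=\operatorname{tr}(P_jN)$. The number $\overline{z_j(s)}$ is an eigenvalue close to $z_{j^*}$, so it equals $z_{j^*}(s)$. Also, $z_1(s)$ remains dominant. Thus $z(s)\in\mathcal R$ for small $s\ge0$, and
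$$
0\le\frac{d}{ds}\,\|z(s)-y\|^2\Big|_{s=0}=2\sum_j\bar f_j\operatorname{tr}(P_jN)=2\operatorname{tr}(WN).
$$
Letting $N$ run over the matrix units gives $W\ge0$.

Finally, $P_1\mathbf 1=\mathbf 1$ and $P_j\mathbf 1=0$ for $j\ge2$. Hence $W\mathbf 1=f_1\mathbf 1$, and $f_1$ is the spectral radius of $W$. The spectrum of $W$ is $(\bar f_j)$, which is a rearrangement of $f$. Thus $f\in\mathcal R$. ∎

Define the dual cone
$$
\mathcal R^\circ=\{d\in E:\ \langle f,d\rangle\ge0\text{ for all }f\in\mathcal R\}.
$$

**Theorem 6.** *If $x\in\mathcal R$ and $d\in\mathcal R^\circ$, then $x+d\in\mathcal R$.*

*Proof.* We first check that
$$
d_1\ge|d_j|\qquad(j\ge2). \tag{4}
$$
If $j=j^*$, this follows from $e_1\pm e_j\in\mathcal R$. Let $j\ne j^*$. Stochastic circulants of order three, padded with zeros, realize $e_1+\mu e_j+\bar\mu e_{j^*}$ for every $\mu$ in the triangle spanned by the cube roots of unity. This triangle contains the disk $|\mu|\le\frac12$. Hence $d_1+2\operatorname{Re}(\mu\bar d_j)\ge0$ on that disk, which gives (4).

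*Step 1.* Suppose that all points of the segment $[x,x+d]$ are separated. By compactness, so are all points within some distance $\eta>0$ of it. Proposition 5 then verifies the hypothesis of Lemma 2, and $x+d\in\mathcal R$.

*Step 2.* Suppose only that the numbers $x_j+td_j$, $j\ge2$, are distinct for each $t\in(0,1)$. Fix $\varepsilon>0$. By Lemma 1(ii), $x+\varepsilon e_1+sd\in\mathcal R$ for all small $s>0$. By (4), the points $x+\varepsilon e_1+td$ with $s\le t\le1-s$ are separated. Step 1, applied to $(1-2s)d$, gives $x+\varepsilon e_1+(1-s)d\in\mathcal R$. Let $s\to0$ and then $\varepsilon\to0$. Since $\mathcal R$ is closed, $x+d\in\mathcal R$.

*Step 3.* If $x$ has distinct entries, then two entries of $x+td$ coincide for only finitely many $t$. These values cut $[0,1]$ into intervals, and we apply Step 2 to each of them in turn.

Finally, lists with distinct entries are dense in $E$. By Lemma 1(ii), they are also dense in $\mathcal R$. The general case follows because $\mathcal R$ is closed. ∎

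**Corollary 7.** *If $x\in\mathcal R$ and $d\in E$ satisfies (2), then $x+d\in\mathcal R$.*

*Proof.* Every $f\in\mathcal R$ has $|f_j|\le f_1$, so (2) implies $d\in\mathcal R^\circ$. ∎

### 4.1. The polygon $K_n$ and the optimal constants

For $n\ge4$, let $K_n$ be the convex hull of all roots of unity of order at most $n$. Let $K_3$ be the triangle spanned by the cube roots of unity. These polygons are symmetric about the real axis. Put
$$
h_n(\delta)=\max_{\mu\in K_n}\operatorname{Re}(-\mu\delta),\qquad\delta\in\mathbb C .
$$

The next lemma is a weak form of the theorem of Karpelevič [14]. Its short proof selects a cycle from the ratios of the entries of an eigenvector, in the manner of Dmitriev and Dynkin [5]; see also [15].

**Lemma 8.** *If $f\in\mathcal R$ and $j\ne j^*$, then $f_j\in f_1K_n$.*

*Proof.* We may assume that $f_1=1$. By Lemma 1(i), $\mu=f_j$ is an eigenvalue of a stochastic matrix $(p_{kl})$; let $v$ be an eigenvector.

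Suppose that $\mu$ lies outside the convex hull of the roots of unity of order at most $n$. This hull contains $0$. Hence there is a real $\psi$ such that $c=\operatorname{Re}(e^{-i\psi}\mu)$ is positive and exceeds $\operatorname{Re}(e^{-i\psi}\zeta)$ for each of these roots $\zeta$.

If $v_k\ne0$, then $\mu=\sum_lp_{kl}\,v_l/v_k$. So some $l$ satisfies $\operatorname{Re}(e^{-i\psi}v_l/v_k)\ge c$, and in particular $v_l\ne0$. Repeating this choice, we reach a cycle of length $q\le n$. Write its ratios as $r_me^{i(\psi+\theta_m)}$, where $r_m>0$, $|\theta_m|<\pi/2$ and $r_m\cos\theta_m\ge c$. Let $\theta$ be the mean of the $\theta_m$.

The product of the ratios is $1$. Hence $\prod_mr_m=1$, and $\zeta=e^{i(\psi+\theta)}$ satisfies $\zeta^q=1$. By the concavity of $\log\cos$,
$$
c^q\le\prod_m\cos\theta_m\le\cos^q\theta .
$$
Thus $\operatorname{Re}(e^{-i\psi}\zeta)\ge c$, a contradiction.

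This proves the lemma for $n\ge4$. For $n=3$, the nonnegativity of the trace gives in addition $\operatorname{Re}\mu\ge-\frac12$, which cuts the hull down to $K_3$. ∎

**Theorem 9.** *Let $n\ge3$, $t\in\mathbb R$ and $\delta\in\mathbb C$. The following are equivalent:*

(i) *for every realizable list $(\rho,\lambda,\bar\lambda,\lambda_4,\dots,\lambda_n)$ with Perron root $\rho$ and nonreal $\lambda$, the list*
$$
(\rho+t,\ \lambda+\delta,\ \bar\lambda+\bar\delta,\ \lambda_4,\dots,\lambda_n)
$$
*is realizable;*

(ii) $t\ge2h_n(\delta)$.

*Proof.* Put $d=(t,\delta,\bar\delta,0,\dots,0)$.

Assume (ii). Given a list as in (i), choose the involution so that $2^*=3$ and the list belongs to $E$. By Lemma 8, every $f\in\mathcal R$ satisfies
$$
\langle f,d\rangle=f_1t+2\operatorname{Re}(\bar f_2\delta)\ge f_1\bigl(t-2h_n(\delta)\bigr)\ge0 .
$$
Thus $d\in\mathcal R^\circ$, and Theorem 6 gives (i).

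Assume (i). Realizability is invariant under positive scaling, so (i) also holds with $sd$ in place of $d$ for every $s>0$. Let $3\le q\le n$ and let $\lambda$ be a primitive $q$th root of unity. Let $x=(1,\lambda,\bar\lambda,\dots)$ be the spectrum of the directed $q$-cycle with $n-q$ isolated vertices. If $q\nmid k$, then $\sum_jx_j^k=0$. Powers of a nonnegative matrix have nonnegative traces, so
$$
0\le\sum_j(x_j+sd_j)^k=ks\Bigl(t+2\operatorname{Re}(\lambda^{k-1}\delta)\Bigr)+O(s^2).
$$
Hence $t\ge2\operatorname{Re}(-\mu\delta)$ for $\mu=\lambda^{k-1}$. Every vertex $\mu$ of $K_n$ arises in this way:

- for $\mu=1$, take $q=3$ and $k=1$;
- for $\mu$ of order $q\ge3$, take $\lambda=\mu$ and $k=2$;
- for $\mu=-1$, which is a vertex only when $n\ge4$, take $\lambda=i$ and $k=3$.

This proves (ii). ∎

For $\delta=1$, we have $2h_3(1)=1$ and $2h_n(1)=2$ for all $n\ge4$. This solves the problem of Guo and Guo [8]. For $\delta=-1$, Theorem 9 recovers the theorem of Laffey [17].

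**Remark 2.** For $n=3$, the conditions $\rho\ge2h_3(\lambda)$ and
$$
\rho+2\operatorname{Re}\lambda\ge0,\qquad \rho\ge\operatorname{Re}\lambda+\sqrt3\,|\operatorname{Im}\lambda|
$$
coincide. The latter are the classical realizability conditions for $(\rho,\lambda,\bar\lambda)$; see [13].

## 5. A perturbed $4$-cycle: counterexamples for all $n\ge7$

Let $p$ be the characteristic polynomial of a nonnegative $n\times n$ matrix. Denote by $s_k$ and $s_k'$ the $k$th power sums of the zeros of $p$ and of $p'$, respectively. Monov's conjecture states that $s_k'\ge0$ for all $k$. Johnson's conjecture implies it.

Let $Q$ be the adjacency matrix of the directed $4$-cycle. For $n\ge7$ and $\varepsilon\ge0$, put
$$
A_\varepsilon=Q\oplus\begin{pmatrix}0&1\\ \varepsilon&0\end{pmatrix}\oplus(\varepsilon)\oplus0_{n-7}.
$$
Its characteristic polynomial is $p(z)=z^{n-7}(z^4-1)(z^2-\varepsilon)(z-\varepsilon)$. At $\varepsilon=0$, the inequality $s_7'\ge0$ is an equality. As in [3], the perturbation is tangent to this constraint and crosses it at second order.

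**Theorem 10.** *For every $n\ge7$, the matrix $A_\varepsilon$ satisfies*
$$
s_7'=-\frac{112}{n^3}\,\varepsilon^2+O(\varepsilon^3),\qquad\varepsilon\to0 .
$$
*Consequently, the conjectures of Johnson and Monov fail in every order $n\ge7$, even for positive matrices.*

*Proof.* Let $\lambda_j$ be the zeros of $p$. From $p'/p=\sum_j(z-\lambda_j)^{-1}$ we obtain
$$
\frac1n\,u^{n-1}p'(1/u)=\bigl(1+X(u)\bigr)\prod_j(1-\lambda_ju),\qquad X(u)=\frac1n\sum_{k\ge1}s_ku^k .
$$
Take logarithms of these power series and compare the coefficients of $u^7$. This gives
$$
s_7'=s_7-7\,[u^7]\log\bigl(1+X(u)\bigr). \tag{5}
$$
For $A_\varepsilon$,
$$
s_1=\varepsilon,\qquad s_2=2\varepsilon+O(\varepsilon^2),\qquad s_4=4+O(\varepsilon^2),\qquad s_3,s_5,s_6,s_7=O(\varepsilon^3).
$$
The coefficient in (5) is a sum over the partitions of $7$. Every partition other than $1+2+4$ contributes $O(\varepsilon^3)$. The partition $1+2+4$ comes from the term $X^3/3$ and contributes
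$$
\frac{2s_1s_2s_4}{n^3}=\frac{16}{n^3}\,\varepsilon^2+O(\varepsilon^3).
$$
This proves the expansion.

Thus $s_7'<0$ for small $\varepsilon>0$, and the zeros of $p'$ are not realizable. By continuity, the same holds for $A_\varepsilon+\eta J$ with small $\eta>0$. ∎

Since a power sum is negative, appending zeros to the list of critical points does not make it realizable. The following integer example is certified in Appendix A.

**Theorem 11.** *The $7\times7$ matrix $2Q\oplus\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)\oplus(1)$ satisfies $s_7'=-1052080/7^7<0$.*

## 6. Further properties and questions

### 6.1. Prescribed diagonal entries

A perturbation that only lowers the other eigenvalues, and preserves the trace, can be carried out without changing the diagonal.

**Proposition 12.** *Let $A$ be a symmetric nonnegative matrix with spectrum $\lambda$ and Perron root $\lambda_1$. Let $d_2,\dots,d_n\le0$ and $d_1=-(d_2+\dots+d_n)$. Then $\lambda+d$ is the spectrum of a symmetric nonnegative matrix with the same diagonal as $A$.*

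*Proof.* Replace $\mathcal S$ by the set of spectra, in any order, of symmetric nonnegative matrices with the given diagonal. This set is closed. Repeat the proof of Proposition 3, using only matrices $N$ with zero diagonal.

The first-order test now shows that the off-diagonal entries of $W$ are nonnegative. Applying the Perron–Frobenius theorem to $W+cI$ with large $c$, we obtain $f_j\le f_p$ in place of (3). The matrix $N$ of the second-order test has zero diagonal, so $f_p\le f_1$ as before. Hence
$$
\langle f,d\rangle=\sum_{j\ge2}(f_1-f_j)\,|d_j|\ge0,
$$
and Lemma 2 applies. ∎

### 6.2. The least Perron root

Following [9], fix $\hat x=(x_2,\dots,x_n)$ with $(0,\hat x)\in E$, and let $g(\hat x)$ be the least $\rho$ such that $(\rho,\hat x)\in\mathcal R$. For real $\hat x$, let $g_{\rm s}(\hat x)$ be the least $\rho$ such that $(\rho,\hat x)$ is symmetrically realizable with Perron root $\rho$.

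**Corollary 13.** *The numbers $g(\hat x)$ and $g_{\rm s}(\hat x)$ exist, and*
$$
|g(\hat x)-g(\hat y)|\le\sum_{j\ge2}|x_j-y_j|,\qquad |g_{\rm s}(\hat x)-g_{\rm s}(\hat y)|\le\sum_{j\ge2}|x_j-y_j| .
$$
*The constant $1$ cannot be lowered in either inequality.*

*Proof.* Apply Corollary 7 and Theorem 4 to the zero list. They show that $\rho=\sum_{j\ge2}|x_j|$ is admissible in each case, and the minima exist by closedness. Applying the same results to $(g(\hat x),\hat x)$ and $(g_{\rm s}(\hat x),\hat x)$ gives the two bounds after exchanging the roles of $\hat x$ and $\hat y$. If all $x_j\le0$, the trace condition gives $g(\hat x)=g_{\rm s}(\hat x)=\sum_{j\ge2}|x_j|$. So equality holds for such $\hat x$ and $\hat y=0$. ∎

### 6.3. Open questions

**Question 1.** The proof of Theorem 4 is not constructive. Can a symmetric realization of (1) be computed efficiently from a realization of the original list?

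**Question 2.** Does Corollary 7 hold within the class of normal nonnegative matrices? What is the optimal constant for the doubly stochastic matrices of Perfect and Mirsky [19], where the constant $1$ fails in the symmetric case by Remark 1?

**Question 3.** Do the conjectures of Johnson and Monov hold for $n=5$ and $n=6$?

## Appendix A. Certification of the $n=7$ counterexample

The matrix of Theorem 11 has characteristic polynomial $p(z)=(z^4-16)(z^2-2)(z-1)$. Thus
$$
p'(z)=7z^6-6z^5-10z^4+8z^3-48z^2+32z+32 .
$$
The numbers $w=7z$, where $p'(z)=0$, are the zeros of
$$
w^6-6w^5-70w^4+392w^3-16464w^2+76832w+537824 .
$$
Newton's identities give their power sums $7^ks_k'$ in integer arithmetic:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $7^ks_k'$ | 6 | 176 | 300 | 77624 | 132376 | 5320064 | −1052080 |

The last entry proves Theorem 11.

## References

[1] J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969) 277–304.

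[2] H. Brezis, On a characterization of flow-invariant sets, *Comm. Pure Appl. Math.* 23 (1970) 261–263.

[3] P. Chebotarev, Digraph Laplacian spectra: The 2005 polygon conjecture fails for all orders above four, arXiv:2610.14100 (2026).

[4] A. Cronin, T. J. Laffey, An inequality for the spectra of nonnegative matrices, *Linear Algebra Appl.* 436 (2012) 3225–3238.

[5] N. Dmitriev, E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946) 167–184.

[6] R. Ellard, H. Šmigoc, Connecting sufficient conditions for the symmetric nonnegative inverse eigenvalue problem, *Linear Algebra Appl.* 498 (2016) 521–552.

[7] M. Fiedler, Eigenvalues of nonnegative symmetric matrices, *Linear Algebra Appl.* 9 (1974) 119–142.

[8] S. Guo, W. Guo, Perturbing non-real eigenvalues of non-negative real matrices, *Linear Algebra Appl.* 426 (2007) 199–203.

[9] W. Guo, Eigenvalues of nonnegative matrices, *Linear Algebra Appl.* 266 (1997) 261–270.

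[10] A. J. Hoffman, H. W. Wielandt, The variation of the spectrum of a normal matrix, *Duke Math. J.* 20 (1953) 37–39.

[11] S. L. Hoover, D. A. McCormick, P. Paparella, A. R. Thrall, On the realizability of the critical points of a realizable list, *Linear Algebra Appl.* 555 (2018) 301–313.

[12] J. Jin, Z. T. Ke, B. Sui, A new impossibility region for the $5\times5$ symmetric nonnegative inverse eigenvalue problem, arXiv:2608.19435 (2026).

[13] C. R. Johnson, C. Marijuán, P. Paparella, M. Pisonero, The NIEP, arXiv:1703.10992 (2017).

[14] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951) 361–383.

[15] A. Kolchinsky, N. Ohga, S. Ito, Cycle affinity and winding localize eigenvalues of Markov generators, arXiv:2605.15884 (2026).

[16] T. J. Laffey, Extreme nonnegative matrices, *Linear Algebra Appl.* 275–276 (1998) 349–357.

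[17] T. J. Laffey, Perturbing non-real eigenvalues of nonnegative real matrices, *Electron. J. Linear Algebra* 12 (2005) 73–76.

[18] V. Monov, A family of symmetric polynomials of the eigenvalues of a matrix, *Linear Algebra Appl.* 429 (2008) 2199–2208.

[19] H. Perfect, L. Mirsky, Spectral properties of doubly-stochastic matrices, *Monatsh. Math.* 69 (1965) 35–57.

[20] O. Rojo, R. L. Soto, Guo perturbation for symmetric nonnegative circulant matrices, *Linear Algebra Appl.* 431 (2009) 594–607.

[21] B. Verbeken, V. Ginis, The nonnegative inverse eigenvalue problem in orders four and five: A constructive criterion and regions for eigenvalues ordered by modulus, arXiv:2612.06145 (2026).

[22] X. Wang, C.-K. Li, Y.-T. Poon, Perturbing eigenvalues of nonnegative matrices, *Linear Algebra Appl.* 498 (2016) 3–20.
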